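\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2.}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\capa}{cap}

\title{Minimal supersolutions of BSDEs with arbitrary\\ martingale integrators and measurable generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the existence of minimal supersolutions of backward stochastic differential equations in an arbitrary filtration, with an arbitrary c\`adl\`ag local martingale as integrator. The generator is positive, but need not be convex, monotone or normalized. Lower semicontinuity is required only from the right in $y$, and only outside sets of small capacity. For Brownian integrators and locally bounded generators $g(y,z)$ that are lower semicontinuous in $z$, we find the exact condition: the existence theorem holds in all filtrations if and only if $g$ passes an integral test at $z=0$. If $g$ is convex in $z$, the test says that $g(\cdot,0)$ is lower semicontinuous from the right.
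\end{abstract}

\section{Introduction}

Let $M$ be a $d$-dimensional local martingale and $C$ a predictable increasing process on a filtered probability space. Given a \emph{generator} $g$ and a \emph{terminal condition} $\xi$, let $\A(\xi,g)$ consist of the admissible pairs $(Y,Z)$ with
\[
Y_s-\int_s^t g_u(Y_{u-},Z_u)\,dC_u+\int_s^tZ_u\,dM_u\ge Y_t\quad\text{and}\quad Y_T\ge\xi
\]
for $0\le s\le t\le T$. These are the \emph{supersolutions} of the backward stochastic differential equation (BSDE) with data $(\xi,g)$. We ask for which generators the infimum
\[
\hat{\mathcal E}^g_t(\xi)=\essinf\{Y_t:(Y,Z)\in\A(\xi,g)\},\qquad t\in[0,T],
\]
is attained by a single supersolution whenever $\xi^-\in L^1$ and $\A(\xi,g)\ne\emptyset$.

Peng \cite{Peng} treats Lipschitz generators and square integrable data. Drapeau, Heyne and Kupper \cite[Theorem 4.1]{DHK} prove attainment when $M$ is a Brownian motion that generates the filtration, and $g$ is positive, jointly lower semicontinuous, convex in $z$ and monotone in $y$. Heyne, Kupper and Mainberger \cite{HKM} replace convexity and monotonicity by the normalization $g(y,0)=0$, and discuss weaker normalizations and continuous local martingales. Both papers assume joint lower semicontinuity.

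Our first contribution, Theorem \ref{main}, is an existence theorem without any condition on the filtration or on $M$. The integrator may jump, also at predictable times, and need not have the representation property. Besides positivity, we only assume that $g$ is lower semicontinuous from the right in $y$ outside sets of arbitrarily small capacity. Since $g$ may be infinite, the theorem yields cheapest superhedging strategies in incomplete markets with jumps, under nonlinear wealth dynamics and nonconvex constraints.

The difficulty is that the value process no longer determines the control, while convex combinations of controls are unavailable. We take convex combinations only of the drifts of a minimizing sequence. The control is then found separately for each $(\omega,t)$, by a finite-dimensional compactness argument which uses the joint compensator of the jumps of the whole sequence.

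Our second contribution is to determine how much regularity in $y$ is needed when $M$ is a Brownian motion. For deterministic generators that are lower semicontinuous in $z$, Borel measurability suffices away from $z=0$; see Theorem \ref{meas}. In particular, normalized ones need no regularity in $y$ at all. If, moreover, $g=g(y,z)$ is locally bounded, Theorem \ref{iff} shows that the existence theorem holds in every filtration \emph{if and only if}, for all $y$ and $\lambda<g(y,0)$, there is $\varepsilon>0$ such that $g(\cdot,0)>\lambda$ on $(y,y+\varepsilon)$ and
\[
\int_y^{y+\varepsilon}\frac{dx}{\inf\{|z|^2:g(x,z)\le\lambda\}}<\infty .
\]
The counterexamples use a sticky Brownian motion and an independent random time. We do not claim that the test is necessary when only the filtration generated by $M$ is allowed.

Several ingredients have precedents. For $g=0$, existence follows from the optional decomposition theorem of Kramkov \cite{Kra} and F\"ollmer and Kabanov \cite{FKab}, and the latter also argue pointwise with semimartingale characteristics. F\"ollmer and Kramkov \cite{FKra} treat convex constraints by duality, and Bouchard, Possama\"i and Tan \cite{BPT} treat Lipschitz generators in general filtrations. Our bound on the controls uses a normalization familiar from arbitrage theory; see Kabanov and Stricker \cite{KabS}. Limits of supermartingales and of their left limits are studied by Czichowsky and Schachermayer \cite{CS}. The convergence of integrands in Lemma \ref{limit} is related to the monotonic limit theorem of \cite{Peng} and to the truncation argument of Boccardo and Murat \cite{BM}. Bahlali, Eddahbi and Ouknine \cite{BEO} use occupation estimates to solve BSDEs with measurable generators $f(y)|z|^2$. The special role of $z=0$ parallels a semicontinuity theorem of De Giorgi, Buttazzo and Dal Maso \cite{DBD}, and the test resembles that of Engelbert and Schmidt \cite{ES}.

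Section \ref{s2} describes the setting. Section \ref{s3} contains the definitions and preparatory lemmas, and Section \ref{s4} the main results with their proofs.

\section{Setting and notation}\label{s2}

Let $T>0$ and let $(\Omega,\F_T,(\F_t)_{t\in[0,T]},P)$ satisfy the usual conditions. Unless stated otherwise, increasing processes are adapted, c\`adl\`ag, finite and start at zero. We write $X^c$ for the continuous martingale part of a semimartingale $X$, and $V^p$ for the compensator of $V$. We use $0\cdot\infty=0$. For a supermartingale $X$ we put $\|X\|=E|X_0|+E[X_T^-]$.

We fix a c\`adl\`ag local martingale $M$ with values in $\R^d$ and a predictable increasing process $C$ such that
\[
\langle M^c\rangle=\int c\,dC,\qquad
\langle M^c\rangle+\Bigl(\sum_{s\le\cdot}\frac{\Delta M_s\Delta M_s^\top}{1+|\Delta M_s|^2}\Bigr)^p=\int q\,dC
\]
for predictable symmetric matrices $0\le c\le q$. Such a $C$ exists for every $M$. We speak of a \emph{Brownian integrator} if $M=W$ is an $(\F_t)$-Brownian motion and $C_t=t$. Then $c=q=I$, and the filtration is still arbitrary.

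Let $\mathcal S$ be the set of real c\`adl\`ag adapted processes. Let $\mathcal L$ be the set of predictable $\R^{1\times d}$-valued $Z$ for which $(\int Z\,d[M]\,Z^\top)^{1/2}$ is locally integrable. For $Z\in\mathcal L$, the integral $\int Z\,dM$ is a local martingale with jumps $Z\Delta M$ and continuous part $\int Z\,dM^c$.

A \emph{generator} is a measurable map $g:\Omega\times[0,T]\times\R\times\R^{1\times d}\to\R\cup\{+\infty\}$, where $\Omega\times[0,T]$ carries the predictable $\sigma$-field. This covers the progressive generators and controls of \cite{DHK}, which agree with predictable ones outside a $P\otimes dt$-null set.

Besides standard stochastic calculus \cite{JS,Pro}, we use three results.
\begin{itemize}
\item \emph{Mertens decomposition} \cite[Appendix I, Theorems 4 and 20]{DM}; see also \cite[Section 2]{CS}. An optional process $X$ is a \emph{strong supermartingale} if it is integrable at stopping times and satisfies the supermartingale inequality between them. It then has left and right limits, and decomposes uniquely as $X=X_0+N-A-B_-$. Here $N$ is a c\`adl\`ag local martingale with $N_0=0$, $A$ is predictable and increasing, and $B_t=\sum_{0\le s\le t}(X_s-X_{s+})$ has nonnegative terms, with $B_{0-}=0$ and $X_{T+}=X_T$.
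\item \emph{Convex combinations} \cite[Lemma A1.1]{DS}. If $f^n\ge0$ are finite measurable functions on a $\sigma$-finite measure space, then suitable $\bar f^n\in\operatorname{conv}\{f^n,f^{n+1},\dots\}$ converge almost everywhere in $[0,\infty]$.
\item \emph{Measurable selection} \cite[Theorem III.22]{CV}. A measurable subset of the product of a $\sigma$-finite measure space and $\R^m$, with nonempty sections, contains the graph of a measurable map over a set of full measure.
\end{itemize}

\section{Minimal supersolutions of BSDEs}\label{s3}

\subsection{Definitions}

Let $\xi$ be a real random variable. A \emph{supersolution} is a pair $(Y,Z)\in\mathcal S\times\mathcal L$ with $Y_T\ge\xi$ and
\begin{equation}\label{ineq}
Y_s-\int_s^tg_u(Y_{u-},Z_u)\,dC_u+\int_s^tZ_u\,dM_u\ge Y_t,\qquad0\le s\le t\le T.
\end{equation}
Inequality \eqref{ineq} means that, for an increasing process $K$,
\begin{equation}\label{dec}
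Y=Y_0-\int g(Y_-,Z)\,dC-K+\int Z\,dM .
\end{equation}
As in \cite{DHK}, the control $Z$ is \emph{admissible} if $\int Z\,dM$ is a supermartingale. The set $\A(\xi,g)$ consists of the supersolutions with $Y_0\in L^1$ and $Z$ admissible. An element $(\hat Y,\hat Z)$ is \emph{minimal} if $\hat Y\le Y$ for all $(Y,Z)\in\A(\xi,g)$.

For fixed $(\omega,t)$, we call $g_t$ \emph{right lower semicontinuous} on a subset of $\R\times\R^{1\times d}$ if
\begin{equation}\label{rsc}
g_t(y,z)\le\liminf_ng_t(y_n,z_n)\quad\text{whenever}\quad y_n\ge y,\quad y_n\to y,\quad(z_n-z)q_t\to0,
\end{equation}
and all these points lie in the subset. An \emph{exceptional set} is a measurable subset $D$ of the domain of $g$ whose indicator depends on $z$ only through $zc_t$. For $R>0$ its \emph{capacity} is
\[
\capa_R(D)=\sup E\int_0^T1_D(t,X_{t-},U_t)\,dC_t ,
\]
where the supremum runs over all c\`adl\`ag supermartingales $X$ with $\|X\|\le R$ and $X^c=\int U\,dM^c$. Capacity is countably subadditive. Our conditions on a generator are the following.
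\begin{itemize}
\item[\textsc{(Pos)}] $g\ge0$.
\item[\textsc{(Qsc)}] For all $R,\varepsilon>0$ there is an exceptional set $D$ with $\capa_R(D)\le\varepsilon$ such that, for $P\otimes dC$-almost every $(\omega,t)$, $g_t$ is right lower semicontinuous on the complement of the section $D_t(\omega)$.
\end{itemize}
If $q$ is invertible, every jointly lower semicontinuous generator fulfills \textsc{(Qsc)} with $D=\emptyset$.

\subsection{General properties of supersolutions and their limits}

\begin{lem}\label{basic}
Assume \textsc{(Pos)} and $\xi^-\in L^1$.
\begin{enumerate}
\item[(1)] A supersolution with $Y_0\in L^1$ belongs to $\A(\xi,g)$ if and only if $Y\ge-E[\xi^-|\F_\cdot]$. In this case $\xi\in L^1$, $Y$ is a supermartingale and
\[
E\Bigl[\int_0^Tg(Y_-,Z)\,dC+K_T\Bigr]\le E[Y_0]+E[\xi^-].
\]
\item[(2)] If $(Y^1,Z^1),(Y^2,Z^2)\in\A(\xi,g)$, then $(Y^1\wedge Y^2,Z)\in\A(\xi,g)$ for some $Z$.
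\end{enumerate}
\end{lem}

\begin{proof}
(1) If $Z$ is admissible, take conditional expectations in $Y_t\ge-\xi^--\int_t^TZ\,dM$. Conversely, the lower bound shows that the local martingale $\int Z\,dM\ge Y-Y_0$ dominates a martingale, so it is a supermartingale. The other claims follow from \eqref{dec} and
\[
\xi^++\int_0^Tg(Y_-,Z)\,dC+K_T\le Y_0+\int_0^TZ\,dM+\xi^- .
\]

(2) Let $h=1_{\{Y^1_->Y^2_-\}}$. The Meyer--Tanaka formula for $(Y^1-Y^2)^+$ gives
\[
d(Y^1\wedge Y^2)=(1-h)\,dY^1+h\,dY^2-dL
\]
with $L$ increasing. Hence \eqref{dec} holds with $Z=(1-h)Z^1+hZ^2$, which is admissible by (1).
\end{proof}

\begin{lem}\label{occ}
Let $X,X'$ be c\`adl\`ag supermartingales with $\|X\|,\|X'\|\le R$, and let $S=X-X'$. For every Borel function $\varphi\ge0$,
\[
E\int_0^T\varphi(S_-)\,d\langle S^c\rangle\le16R\int_\R\varphi(y)\,dy .
\]
\end{lem}

\begin{proof}
Let $X=X_0+N-A$ and $X'=X_0'+N'-A'$ be the Doob--Meyer decompositions. Then $E[A_T]\le R$, and $E|X_\tau|,E|X'_\tau|\le2R$ for all stopping times $\tau\le T$. By the Meyer--Tanaka formula, the local time $L^y$ of $S$ satisfies
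\[
\tfrac12L^y_\tau\le|S_\tau|+|S_0|+A_\tau-\int_0^\tau1_{\{S_->y\}}\,d(N-N').
\]
Localization gives $E[L^y_T]\le16R$. The occupation times formula concludes the proof.
\end{proof}

\begin{lem}\label{limit}
Let $(Y^n)$ be a decreasing sequence of c\`adl\`ag supermartingales, bounded below by a martingale, with $(Y^n)^c=\int Z^n\,dM^c$. Then $\tilde Y=\inf_nY^n$ is a strong supermartingale. Its right limit $Y=\tilde Y_+$ is a c\`adl\`ag supermartingale with $Y\le\tilde Y$, and the two differ at only countably many times. Moreover:
\begin{enumerate}
\item[(1)] almost surely, $Y^n_{t-}\downarrow Y_{t-}$ for all $t\in(0,T]$;
\item[(2)] $Y^c=\int U\,dM^c$ for a predictable $U$, and along a subsequence $(Z^n-U)c\to0$, $P\otimes dC$-almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertions follow from dominated convergence and the Mertens decomposition.

(1) Clearly $\inf_nY^n_-\ge Y_-$. Let $\tau$ be a predictable time with values in $(0,T]$. The variable $\eta=\inf_nY^n_{\tau-}$ is integrable and $\F_{\tau-}$-measurable. Optional sampling along an announcing sequence and Fatou's lemma give $Y^n_t\ge E[\eta|\F_t]$ on $\{t<\tau\}$. By right-continuity this holds for all $t$ and $n$ simultaneously, and hence also for $Y$. Letting $t\uparrow\tau$ gives $Y_{\tau-}\ge E[\eta|\F_{\tau-}]=\eta$. The predictable section theorem yields (1).

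(2) Write $Y^c=\int U\,dM^c+L$, where $L$ is a continuous local martingale orthogonal to $M^c$. Choose $R$ bounding $\|Y\|$ and all $\|Y^n\|$. By Lemma \ref{occ},
\[
E\int_0^T1_{\{0\le Y^n_--Y_-\le\varepsilon\}}\Bigl((Z^n-U)c(Z^n-U)^\top dC+d\langle L\rangle\Bigr)\le16R\varepsilon .
\]
By (1) the indicator increases to $1$. Let $n\to\infty$ and then $\varepsilon\to0$. We find that $L=0$, and that $(Z^n-U)c(Z^n-U)^\top\to0$ in measure for the finite measure $e^{-C_T}P\otimes dC$.
\end{proof}

\section{Existence, uniqueness and necessity}\label{s4}

\subsection{Existence and uniqueness of minimal supersolutions}

\begin{thm}\label{main}
Suppose that $g$ fulfills \textsc{(Pos)} and \textsc{(Qsc)}, that $\xi^-\in L^1$ and that $\A(\xi,g)\ne\emptyset$. Then $\A(\xi,g)$ contains a minimal supersolution $(\hat Y,\hat Z)$. The processes $\hat Y$ and $\int\hat Z\,dM^c$ are unique, and $\hat Y$ is a modification of $\hat{\mathcal E}^g(\xi)$. For a Brownian integrator, $\hat Z$ is unique.
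\end{thm}

\begin{proof}
The statements on $\hat Y$ follow from minimality, and $\int\hat Z\,dM^c=\hat Y^c$. It remains to prove existence.

\step{1}{The candidate value process}
By Lemma \ref{basic} there are $(Y^n,Z^n)\in\A(\xi,g)$ such that $(Y^n)$ decreases and $E\int_0^TY^n_t\,dt$ tends to the finite infimum $m$ of this functional over $\A(\xi,g)$. Lowering the terminal values, we may assume $Y^n_T=\xi$. Take $\tilde Y$, $Y$, $U$ and the subsequence from Lemma \ref{limit}. For any $(Y',Z')\in\A(\xi,g)$,
\[
m\le\lim_nE\int_0^TY^n_t\wedge Y'_t\,dt=E\int_0^TY_t\wedge Y'_t\,dt\le E\int_0^TY_t\,dt=m .
\]
Right-continuity and $Y_T=\xi$ give $Y\le Y'$. It therefore suffices to find $Z\in\mathcal L$ such that $(Y,Z)$ satisfies \eqref{ineq}, since admissibility then follows from Lemma \ref{basic}.

Put $R=1+E|Y^1_0|+2E[\xi^-]$, which bounds $\|Y\|$ and all $\|Y^n\|$. The Mertens decomposition $\tilde Y=\tilde Y_0+N-A-B_-$ and Lemma \ref{limit}(1) give
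\begin{equation}\label{jumps}
Y=\tilde Y_0+N-A-B,\qquad\lim_n\Delta Y^n=\tilde Y-Y_-=\Delta N-\Delta A .
\end{equation}

\step{2}{A joint compensator}
Let $K^n$ be the process in \eqref{dec} for $(Y^n,Z^n)$. Since $E[K^n_T]\le R$, we can define the predictable processes
\[
\Lambda=C+\sum_n2^{-n}(K^n)^p,\qquad\theta=\frac{dC}{d\Lambda},\qquad\gamma^n=\theta\,g(Y^n_-,Z^n).
\]
From now on, ``a.e.'' refers to $P\otimes d\Lambda$ unless another measure is named. A property that holds $P\otimes dC$-a.e.\ holds a.e.\ on $\{\theta>0\}$.

Attach to time $t$ the mark $\mu_t=(\Delta M_t,(\Delta K^n_t)_n)\in\R^d\times\R_+^\N$. The bounded function
\[
w(x,k)=\frac{|x|^2}{1+|x|^2}+\sum_n2^{-n}(k_n\wedge1)
\]
is strictly positive on nonzero marks. The process $\sum_{t\le\cdot}w(\mu_t)$ is locally integrable, and its compensator is absolutely continuous with respect to $\Lambda$. By \cite[Theorem II.1.8]{JS}, there is a predictable kernel $\nu$ on the nonzero marks such that
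\begin{equation}\label{comp}
E\sum_{t:\mu_t\ne0}h_t(\mu_t)=E\int_0^T\!\!\int h_t\,d\nu_t\,d\Lambda_t
\end{equation}
for all predictable functions $h\ge0$. In particular, $\theta q=\theta c+\int xx^\top(1+|x|^2)^{-1}d\nu$ a.e. Hence a.e., for all $z$,
\begin{equation}\label{null}
z\theta q=0\quad\Longleftrightarrow\quad z\theta c=0\ \text{ and }\ zx=0\ \ \nu\text{-a.e.}
\end{equation}

Put $u^n_t(x,k)=Z^n_tx-\gamma^n_t\Delta\Lambda_t-k_n$, so that $\Delta Y^n_t=u^n_t(\mu_t)$. Let $u=\lim_nu^n$ where this limit exists in $\R$, and $u=0$ elsewhere. By \eqref{jumps} and \eqref{comp}, we have $u_t(\mu_t)=\Delta N_t-\Delta A_t$, and $u^n_t\to u_t$ holds $\nu_t$-a.e.\ for a.e.\ $(\omega,t)$.

\step{3}{Drifts and exceptional sets}
Let $a^n=\gamma^n+\int k_n\,d\nu$. By \eqref{dec} and \eqref{comp}, $Y^n+\int a^n\,d\Lambda$ is a supermartingale and $E\int_0^Ta^n\,d\Lambda\le R$.

Choose sets $D^j$, $j\ge1$, as in \textsc{(Qsc)} with $\capa_R(D^j)\le2^{-j}$. Replacing $D^j$ by $\bigcup_{i\ge j}D^i$ makes them decreasing, with $\capa_R(D^j)\le2^{1-j}$. Put
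\[
J^n=1_{\{\theta>0\}}\sum_j1_{D^j}(\cdot,Y^n_-,Z^n).
\]
Then $E\int_0^TJ^n\,dC\le2$. The same bound for $(Y_-,U)$ shows that, a.e.\ on $\{\theta>0\}$,
\begin{equation}\label{out}
\text{there is $j$ such that }(Y_{t-},z)\notin D^j_t\text{ for all $z$ with }zc_t=U_tc_t .
\end{equation}

Taking convex combinations twice, we find $(\bar a^n,\bar J^n)\in\operatorname{conv}\{(a^i,J^i):i\ge n\}$ which converge a.e.\ to a predictable pair $(a,J)$. By Fatou's lemma, $E\int_0^Ta\,d\Lambda\le R$ and $J<\infty$ a.e. A convex combination dominates its smallest term. Thus a.e.
\begin{equation}\label{liminf}
\liminf_n(a^n+\delta J^n)\le a+\delta J\qquad\text{for all }\delta>0 .
\end{equation}

Let $\bar Y^n$ be the corresponding combinations of the $Y^i$. For $n\ge l$, the process $\bar Y^n+\int\inf_{i\ge l}\bar a^i\,d\Lambda$ is a c\`adl\`ag supermartingale. Let $n\to\infty$ and then $l\to\infty$. Dominated convergence shows that $\tilde Y+\int a\,d\Lambda$ is a strong supermartingale. Comparing its Mertens decomposition with that of $\tilde Y$, we conclude that
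\begin{equation}\label{drift}
A-\int a\,d\Lambda\quad\text{is increasing.}
\end{equation}

\step{4}{A finite-dimensional problem}
Fix $(\omega,t)$ outside the null sets met so far, and drop it from the notation. Let $V$ be the row space of $\theta q$. For $b<\infty$, let $\Gamma(b)$ be the set of $(z,\gamma)\in V\times[0,\infty)$ such that, with $r(x,k)=zx-\gamma\Delta\Lambda-u(x,k)$,
\begin{gather}
(z-U)\theta c=0,\qquad r\ge0\ \ \nu\text{-a.e.},\qquad\gamma+\int r\,d\nu\le b,\label{G1}\\
\theta g(Y_-,z)\le\gamma,\qquad\liminf_n\gamma^n\le\gamma\le\limsup_n\gamma^n.\label{G2}
\end{gather}
We claim that $\Gamma(a)\ne\emptyset$.

We begin with an observation. Let $(z_n,\gamma_n)\in V\times[0,\infty)$, let $v_n\to u$ $\nu$-a.e., and put $r_n=z_nx-\gamma_n\Delta\Lambda-v_n$. Suppose that
\begin{equation}\label{approx}
(z_n-U)\theta c\to0,\qquad r_n\ge0\ \ \nu\text{-a.e.},\qquad\limsup_n\Bigl(\gamma_n+\int r_n\,d\nu\Bigr)\le b .
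\end{equation}
Then $(z_n,\gamma_n)$ is bounded, and its limit points satisfy \eqref{G1}. Indeed, $(\gamma_n)$ is bounded. Suppose that $|z_n|\to\infty$ and $z_n/|z_n|\to e\in V$ along a subsequence. Then $e\theta c=0$ and $r_n/|z_n|\to ex$, so $ex\ge0$ $\nu$-a.e. Fatou's lemma gives $\int ex\,d\nu=0$. By \eqref{null} we get $e\theta q=0$, which is impossible for a unit vector in $V$. The statement on limit points follows from Fatou's lemma.

The observation with $v_n=u$ shows that every sequence in $\Gamma(b)$ has a limit point satisfying \eqref{G1}. This point also satisfies \eqref{G2}: if $\theta>0$, we may apply \eqref{rsc} thanks to \eqref{out}, and if $\theta=0$, the inequality for $g$ is trivial. Hence $\Gamma(b)$ is compact.

Next fix $\delta>0$ and pass to a subsequence that realizes the lower limit in \eqref{liminf}. Let $z_n$ be the orthogonal projection of $Z^n$ onto $V$, and take $\gamma_n=\gamma^n$ and $v_n=u^n$. By \eqref{null} we have $r_n=k_n$ $\nu$-a.e. Together with Lemma \ref{limit}(2), this gives \eqref{approx} with $b=a+\delta J$. Let $(z,\gamma)$ be the limit along a further subsequence.

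Along this subsequence $J^n$ is bounded. If $\theta>0$, there is therefore one $j$ such that $(Y_-,z)$ and all $(Y^n_-,Z^n)$ lie outside $D^j$. Moreover, $Y^n_-\downarrow Y_-$ and $(Z^n-z)q\to0$. So \eqref{rsc} yields $\theta g(Y_-,z)\le\gamma$, which again is trivial if $\theta=0$. Thus $(z,\gamma)\in\Gamma(a+\delta J)$. The nonempty compact sets $\Gamma(a+\delta J)$ decrease to $\Gamma(a)$ as $\delta\downarrow0$, and the claim follows.

\step{5}{Verification}
The conditions defining $\Gamma(a)$ are jointly measurable in $(\omega,t,z,\gamma)$. Select a predictable pair $(Z,\gamma)$ that lies in $\Gamma(a)$ a.e., let $r$ be the corresponding function, and put
\[
\kappa_t=r_t(\mu_t)=Z_t\Delta M_t-\gamma_t\Delta\Lambda_t-\Delta N_t+\Delta A_t .
\]
By \eqref{comp} and \eqref{G1}, $\kappa_t\ge0$ whenever $\mu_t\ne0$. If $\mu_t=0$, then \eqref{jumps} gives $\kappa_t=\lim_n(\gamma^n_t-\gamma_t)\Delta\Lambda_t$, which vanishes by \eqref{G2}. Hence $H=\sum_{t\le\cdot}\kappa_t$ is an integrable increasing process with $H^p=\iint r\,d\nu\,d\Lambda$. Define
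\[
N'=N+H-H^p,\qquad A'=A-\int\gamma\,d\Lambda-H^p .
\]
Then $N'$ is a local martingale, and $A'$ is predictable and increasing by \eqref{drift} and \eqref{G1}. Furthermore,
\[
\Delta(N'-A')=Z\Delta M,\qquad(N')^c=Y^c=\int U\,dM^c .
\]

Let $h=1_{\{|Z|\le l\}}$. Since $(Z-U)\theta c=0$, the semimartingale $\int h\,d(N'-A')-\int hZ\,dM$ has no jumps and no continuous martingale part. Thus $\int h\,dN'-\int hZ\,dM$ is a predictable local martingale of finite variation, and it vanishes. Letting $l\to\infty$ gives $\int Z\,d[M]\,Z^\top=[N']$. Consequently $Z\in\mathcal L$ and $N'=\int Z\,dM$. Now \eqref{jumps} reads
\[
Y=Y_0-\int\gamma\,d\Lambda-(H+A'+B-B_0)+\int Z\,dM .
\]
Since $\gamma\,d\Lambda\ge g(Y_-,Z)\,dC$ by \eqref{G2}, this proves \eqref{ineq}.
\end{proof}

\begin{rem}
With jumps the control need not be unique. Let $M$ consist of a single jump at $T$, uniform on $\{-1,0,1\}$, in its own filtration. For $g=0$ and $\xi=1_{\{\Delta M_T=0\}}$, every constant $Z\in[-1,1]$ is the control of a minimal supersolution.

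The factor $q$ in \eqref{rsc} cannot be omitted. For $M=(W,0)^\top$, $C_t=t$, $g(z)=e^{z_2}$ and $\xi=0$, the infimum is $0$ and is not attained.
\end{rem}

\subsection{Generators that are measurable in $y$}

For the rest of the paper the integrator is Brownian. For a generator $g=g(y,z)$ put
\[
\rho_\lambda(x)=\inf\{|z|:g(x,z)\le\lambda\},\qquad\inf\emptyset=\infty .
\]
This function is Lebesgue measurable. If $g$ is lower semicontinuous in $z$, a finite infimum is attained, so $\rho_\lambda(x)>0$ if and only if $g(x,0)>\lambda$. The integral test reads as follows.
\begin{itemize}
\item[\textsc{(Int)}] For all $y\in\R$ and $\lambda<g(y,0)$ there is $\varepsilon>0$ such that $\rho_\lambda>0$ on $(y,y+\varepsilon)$ and $\int_y^{y+\varepsilon}\rho_\lambda(x)^{-2}\,dx<\infty$.
\end{itemize}

\begin{thm}\label{meas}
Let $g$ be deterministic, Borel, positive and lower semicontinuous in $z$. Then \textsc{(Qsc)} holds, and Theorem \ref{main} applies, in each of the following cases:
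\begin{enumerate}
\item[(1)] \eqref{rsc} holds for all $t$ at all points $(y,0)$, for instance because $g_t(y,0)=0$;
\item[(2)] $g$ does not depend on $t$ and fulfills \textsc{(Int)}.
\end{enumerate}
\end{thm}

We need two capacity estimates. The second is a form of Krylov's estimate \cite{Kry}, for which we include a short proof.

\begin{lem}\label{cap}
Let $D$ be an exceptional set.
\begin{enumerate}
\item[(1)] If $\varphi(y)|z|^2\ge1$ on $D$ for a Lebesgue measurable $\varphi\ge0$, then $\capa_R(D)\le16R\int\varphi\,dy$.
\item[(2)] If $D=B\times\{|z|\ge\delta\}$, where $B\subset[0,T]\times\R$ is open with Lebesgue measure $|B|$, then $\capa_R(D)\le4\delta^{-1}(R|B|)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma \ref{occ} with $X'=0$ to a Borel majorant of $\varphi$ with the same integral.

For (2), let $(X,U)$ be as in the definition of capacity, and let $(X',U')$ be an independent copy on the product space. Then $d\langle(X-X')^c\rangle=(|U|^2+|U'|^2)\,dt\ge2|U||U'|\,dt$. Put $f_\varepsilon(t,y)=\varepsilon^{-1}E[|U_t|1_{\{y\le X_{t-}\le y+\varepsilon\}}]$. By Lemma \ref{occ},
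\[
\iint f_\varepsilon^2\,dy\,dt\le\frac1\varepsilon E\int_0^T|U||U'|1_{\{|X_--X'_-|\le\varepsilon\}}\,dt\le16R .
\]
Since $B$ is open, Fatou's lemma and the Cauchy--Schwarz inequality give
\[
E\int_0^T|U_t|1_B(t,X_{t-})\,dt\le\liminf_{\varepsilon\to0}\iint_Bf_\varepsilon\,dy\,dt\le4(R|B|)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{meas}]
Let $O$ run through the open balls in $\R^{1\times d}$ with rational center and radius. The functions $g^O(t,y)=\inf_{z\in O}g_t(y,z)$ are Lebesgue measurable, and $g_t(y,z)=\sup_O1_O(z)g^O(t,y)$. By Lusin's theorem there are open sets $B_m$ of arbitrarily small measure such that the restrictions of all $g^O$ to $B_m^c$ are continuous. Then $g$ is lower semicontinuous on $B_m^c\times\R^{1\times d}$. By Lemma \ref{cap}(2), we can make the capacity of
\[
D^0=\bigcup_mB_m\times\{|z|\ge1/m\}
\]
as small as we wish. Outside $D^0$, property \eqref{rsc} holds at every point with $z\ne0$, as one sees by choosing $m>1/|z|$. This proves (1).

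In case (2), for rational $\lambda$, the set $\{g(\cdot,0)>\lambda\}$ is a union of intervals $[y,y+\varepsilon)$ on which $\rho_\lambda$ is strictly positive and $\rho_\lambda^{-2}$ is integrable. Every union of such half-open intervals is the union of countably many of them. Enumerate the resulting pairs of levels and intervals as $(\lambda_i,I_i)$, $i\ge1$, and let
\[
D^i=\{(x,z):x\in I_i,\ g(x,z)\le\lambda_i,\ |z|\le\delta_i\}.
\]
Lemma \ref{cap}(1) applies to $D^i$ with $\varphi=\rho_{\lambda_i}^{-2}1_{I_i\cap\{\rho_{\lambda_i}\le\delta_i\}}$, whose integral tends to $0$ with $\delta_i$. So $D=\bigcup_{i\ge0}D^i$ has arbitrarily small capacity for suitable $\delta_i>0$.

Let $(y_n,z_n)\notin D$ tend to $(y,0)$, with $y_n\ge y$, and let $\lambda<g(y,0)$ be rational. Choose $i$ with $\lambda_i=\lambda$ and $y\in I_i$. For large $n$ we have $y_n\in I_i$ and $|z_n|\le\delta_i$, hence $g(y_n,z_n)>\lambda$. This gives \eqref{rsc} at $(y,0)$.
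\end{proof}

\begin{exa}
Theorem \ref{meas}(1) does not extend to random generators. Let $d=1$, $g_t(y,z)=|z|1_{\{y\le W_t\}}$ and $\xi=W_T$. Every value process dominates $W$, and $(W+\varepsilon,1)\in\A(\xi,g)$ for all $\varepsilon>0$. However, $(W,1)$ is not a supersolution.
\end{exa}

\subsection{Necessity of the integral test}

We say that $g=g(y,z)$ has property \textsc{(Min)} if a minimal supersolution exists for every horizon $T$, every filtered space with a $d$-dimensional Brownian integrator, and every $\xi$ with $\xi^-\in L^1$ and $\A(\xi,g)\ne\emptyset$.

\begin{thm}\label{iff}
Let $g:\R\times\R^{1\times d}\to[0,\infty)$ be Borel, locally bounded and lower semicontinuous in $z$. The following are equivalent:
\begin{enumerate}
\item[(1)] $g$ has property \textsc{(Min)};
\item[(2)] $g$ fulfills \textsc{(Int)};
\item[(3)] $g$ fulfills \textsc{(Qsc)} on every filtered space with a Brownian integrator.
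\end{enumerate}
If \textsc{(Int)} fails, then \textsc{(Min)} fails for a bounded terminal condition.
\end{thm}

\begin{cor}
A positive, locally bounded Borel generator $g(y,z)$ that is convex in $z$ has property \textsc{(Min)} if and only if $g(y,0)\le\liminf_{x\downarrow y}g(x,0)$ for all $y$.
\end{cor}

\begin{proof}
The stated condition is contained in \textsc{(Int)}. Conversely, $g(x,\cdot)$ is Lipschitz on the unit ball, locally uniformly in $x$. So for $\lambda<g(y,0)$ the condition bounds $\rho_\lambda$ away from zero on some interval $(y,y+\varepsilon)$.
\end{proof}

\begin{exa}
For $\alpha>0$ let $g(y,z)=(1-|z|y^{-\alpha})^+$ if $y>0$, and $g(y,z)=1$ otherwise. This generator is bounded and continuous in $z$, and $g(\cdot,0)\equiv1$. It violates \eqref{rsc} at the origin for every $\alpha$. Since $\rho_\lambda(x)=(1-\lambda)x^\alpha$ for $x>0$ and $0\le\lambda<1$, it has property \textsc{(Min)} exactly when $\alpha<1/2$.
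\end{exa}

The next lemma produces a terminal condition from a limit of supersolutions that is not a supersolution. Below, $e_1=(1,0,\dots,0)$, and $\beta>0$ and $T$ are chosen such that
\begin{equation}\label{beta}
g\le\beta\ \text{ on }[-2,2]\times\{|z|\le2\},\qquad\beta T\le1/2 .
\end{equation}

\begin{lem}\label{force}
Let $g=g(y,z)$ be positive and Borel, and assume \eqref{beta}. Suppose that $Y=Y_0-\int b\,dt+\int Z\,dW$ takes values in $[-3/2,0]$, and that there are pairs $(Y^n,Z^n)$ satisfying \eqref{ineq} with $Y\le Y^n\le Y+1/n$. If $b<g(Y,Z)$ on a set of positive $P\otimes dt$-measure, then \textsc{(Min)} fails for a bounded terminal condition.
\end{lem}

\begin{proof}
\textit{Step 1. The terminal condition.}
Adjoin a time $\tau$, uniform on $(0,T)$, and a variable $\iota$ with $P[\iota=k]=2^{-k}$, $k\ge1$, independent of each other and of $\F_T$. Let $(\mathcal G_t)$ be the smallest usual enlargement of $(\F_t)$ to which $\iota1_{[\tau,T]}$ is adapted. Then $W$ is still a Brownian motion, and $1_{\{\iota=k\}}1_{[\tau,T]}$ has compensator $2^{-k}\int_0^{\cdot\wedge\tau}(T-s)^{-1}ds$.

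Let $\mathcal V$ be the set of adapted c\`adl\`ag processes $V$ on $[\tau,T]$ with $V_\tau=Y_\tau$ and $|V|\le2$ which satisfy \eqref{ineq} on $[\tau,T]$ with some control. It contains $Y_\tau-\beta(t-\tau)$ and is stable under pasting along the sets $\{\iota=k\}$. We can therefore choose $V\in\mathcal V$ such that
\begin{equation}\label{opt}
E[V'_T-V_T\mid\iota=k]\le1/k\qquad\text{for all }V'\in\mathcal V,\ k\ge1 .
\end{equation}
Let $\xi=V_T$. The bounded processes $Y^n1_{[0,\tau)}+V1_{[\tau,T]}$ are value processes of elements of $\A(\xi,g)$. Suppose that a minimal supersolution $(\hat Y,\hat Z)$ exists. Then $\hat Y\ge-2$, $\hat Y\le Y$ on $[0,\tau)$, $\hat Y\le V$ on $[\tau,T]$ and $\hat Y_T=\xi$. By \eqref{dec}, $\hat Y$ has no upward jumps.

\step{2}{A surplus at time $\tau$ raises the terminal value}
We construct $V'\in\mathcal V$ with
\begin{equation}\label{gain}
Y_\tau-\hat Y_\tau\le\kappa\,E[V'_T-\xi\mid\mathcal G_\tau],
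\end{equation}
where $\kappa$ depends only on $\beta$. Put $U=-\hat Z$ if $|\hat Z|\ge1$. Otherwise put $U=\pm e_1$, with the sign chosen so that $U\hat Z^\top\le0$. In both cases $|U|\ge1$, $U\hat Z^\top\le0$ and $|\hat Z+U|\le2$. For $t\ge\tau$ let
\[
Y'_t=Y_\tau-\beta(t-\tau)+\int_\tau^{t\wedge\sigma}(\hat Z+U)\,dW,\qquad X=Y'-\hat Y,
\]
where the integral runs until
\[
\sigma=\inf\{t\ge\tau:X_t\le0\text{ or }X_t\ge1\text{ or }\hat Y_t\ge1\}\wedge T .
\]
Let $\sigma'=\inf\{t\ge\tau:X_t\le0\}\wedge T$, so that $\sigma'\ge\sigma$. Since $X_\tau\ge0$ and $X$ has no downward jumps, $X\ge0$ on $[\tau,\sigma']$, and $X_{\sigma'}=0$ if $\sigma'<T$. Also $|Y'|\le2$ on $[\tau,\sigma']$. By \eqref{beta}, the process $V'$ that equals $Y'$ on $[\tau,\sigma']$ and $\hat Y$ afterwards belongs to $\mathcal V$. It satisfies $V'_T-\xi=X_{\sigma'}$.

On $[\tau,\sigma]$ we have $dX=-\beta\,dt+U\,dW+d\hat A$ with $\hat A$ increasing. Since $|U|\ge1$, It\^o's formula shows that $e^{2\beta X}-1$ is a bounded nonnegative submartingale there. So is $1-\hat Y$. Their covariation is increasing, because $U\hat Z^\top\le0$ and both jump only upwards. Hence their product $\Phi$ is a submartingale on $[\tau,\sigma]$. As $\hat Y_\tau\le0$ and $X\le4$,
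\[
2\beta X_\tau\le\Phi_\tau\le E[\Phi_\sigma\mid\mathcal G_\tau]\le6\beta e^{8\beta}E[X_\sigma1_{\{\hat Y_\sigma<1\}}\mid\mathcal G_\tau].
\]
On $\{\hat Y_\sigma<1\}$, either $\sigma'=\sigma$ or $X_\sigma\ge1$. In the second case we use that $X_t+\beta t$ is a submartingale after $\sigma$, which gives $E[X_{\sigma'}|\mathcal G_\sigma]\ge X_\sigma-\beta T\ge X_\sigma/2$. This proves \eqref{gain}.

\step{3}{Conclusion}
The form of the compensator, the inequality $\hat Y_\tau\le\hat Y_{\tau-}$, \eqref{gain} and \eqref{opt} give, for every $k$,
\[
E\int_0^\tau\frac{Y_s-\hat Y_{s-}}{T-s}\,ds=E[Y_\tau-\hat Y_{\tau-}\mid\iota=k]\le\frac\kappa k .
\]
Hence $\hat Y=Y$ on $[0,\tau)$. Comparing decompositions, we get $\hat Z=Z$ and $b\ge g(Y,Z)$ for almost every $t<\tau$. As $\tau$ is independent of $\F_T$ and $P[\tau>t]>0$ for $t<T$, this contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
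Theorems \ref{meas} and \ref{main} give (2)$\Rightarrow$(3)$\Rightarrow$(1). Suppose that \textsc{(Int)} fails. After a translation it fails at $y=0$, for some $0\le\lambda<g(0,0)$. Fix $\lambda'\in(\lambda,g(0,0))$, and $\beta,T$ as in \eqref{beta}. We construct the processes required by Lemma \ref{force}.

\step{1}{A process that is sticky at zero}
Let $B$ be a real Brownian motion and $\ell_u=\max_{v\le u}(B_v-\beta v)$. Let $\alpha$ be the inverse of $u\mapsto u+\ell_u/\lambda'$, and put $S=B_\alpha-\beta\alpha-\ell_\alpha\le0$. Then
\[
\int_0^t1_{\{S<0\}}\,ds=\alpha_t,\qquad\int_0^t1_{\{S=0\}}\,ds=\ell_{\alpha_t}/\lambda'>0\quad\text{for }t>0 .
\]
Let $Y$ follow $S$ until it hits $-1$, and decrease at rate $\beta$ afterwards. Then $-3/2\le Y\le0$ on $[0,T]$. On an extension of the space there is a $d$-dimensional Brownian motion $W''$ with
\begin{equation}\label{sticky}
dY=-\bigl(\lambda'1_{\{Y=0\}}+\beta1_{\{Y<0\}}\bigr)\,dt+1_{\{-1<Y<0\}}e_1\,dW''.
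\end{equation}

\step{2}{Processes that stay just above zero}
For each $n$ we construct, on some space with a $d$-dimensional Brownian motion $W'$, a continuous process $X^n$ with values in $[0,1/n]$ such that
\begin{equation}\label{X}
dX^n=b(X^n)\,dt+\zeta(X^n)\,dW'-dL^n,\qquad g(X^n,\zeta(X^n))\le\lambda'-b(X^n).
\end{equation}
Here $b$ and $\zeta$ are bounded Borel functions and $L^n$ is increasing.

If the zeros of $\rho_\lambda$ accumulate at $0$ from the right, let $X^n$ be constantly equal to such a zero, with $b=0$ and $\zeta=0$. Otherwise $\rho_\lambda>0$ on some interval $(0,\varepsilon)$, and $\int_0^\varepsilon\rho_\lambda^{-2}\,dx=\infty$ for all $\varepsilon>0$. Measurable selection gives a Borel set $G\subset(0,1]$ and a Borel map $\zeta$ with
\[
0<|\zeta(x)|\le1\ \text{ and }\ g(x,\zeta(x))\le\lambda\ \text{ on }G,\qquad\int_{G\cap(0,\varepsilon)}|\zeta|^{-2}\,dx=\infty\ \text{ for all }\varepsilon>0 .
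\]
Choose $\varepsilon_j\downarrow0$ and $\delta_j>0$ such that the integral of $|\zeta|^{-2}$ over $G\cap(\varepsilon_{j+1},\varepsilon_j]\cap\{|\zeta|\ge\delta_j\}$ is at least $1$, and replace $G$ by the union of these sets. Put $b=\lambda'-\lambda$ on $G$. Off $G$ put $b=\lambda'-\beta$ and $\zeta=e_1$. Then the inequality in \eqref{X} holds at every point of $[0,1]$, and $a=|\zeta|^2$ is locally bounded away from zero on $(0,1]$. Define
\[
p(x)=\exp\Bigl(-\int_x^1\frac{2b(v)}{a(v)}\,dv\Bigr).
\]
The function $p$ is bounded, and the divergence of the integral over $G$ gives $p(0):=p(0+)=0$. The negative part of $p'=2bp/a$ is bounded, so $p'$ is integrable on $(0,1)$. Hence $p/a$ is integrable as well.

The scale function $s(x)=-\int_x^{1/n}p(v)^{-1}dv$ maps $(0,1/n]$ onto an interval $(s_0,0]$, with $s_0\ge-\infty$. Let $f$ be its inverse, with $f(s_0)=0$ if $s_0$ is finite. Then $f'=p\circ f$ is absolutely continuous on compact subintervals of the closure of $(s_0,0]$, and $f''=(2bp^2/a)\circ f$. Let $Q$ be a Brownian motion reflected in this closed interval and started at $0$. Denote its martingale part by $\bar B$ and its reflection term at $0$ by $-\bar\ell$. If $s_0$ is finite, the reflection there does not contribute to $f(Q)$, because $f'(s_0)=0$. The It\^o--Tanaka formula thus gives
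\[
df(Q)=p(f(Q))\,d\bar B+(bp^2/a)(f(Q))\,du-p(1/n)\,d\bar\ell .
\]
The clock $\int_0^\cdot(p^2/a)(f(Q))\,du$ is finite by the occupation times formula, since $p/a$ is integrable. It is strictly increasing, and unbounded by recurrence. Let $X^n$ be $f(Q)$, time changed by the inverse of this clock. Then $X^n$ has drift $b(X^n)\,dt-dL^n$, and its martingale part $N$ has bracket $\int a(X^n)\,dt$. With an independent $d$-dimensional Brownian motion $W^\circ$, L\'evy's theorem shows that
\[
W'=\int\frac{\zeta^\top}a(X^n)\,dN+\int\Bigl(I-\frac{\zeta^\top\zeta}a\Bigr)(X^n)\,dW^\circ
\]
is a Brownian motion, and \eqref{X} holds.

\step{3}{Coupling}
Realize all $(X^n,L^n)$ over one common $W'$, conditionally independently given $W'$, as in the Yamada--Watanabe construction \cite[Section 5.3.D]{KS}. Their conditional laws up to time $t$ depend on $W'$ only up to time $t$. So $W'$ is a Brownian motion in the joint filtration, and \eqref{X} persists. Take the product with the space of Step 1, and put
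\[
\Theta=\int1_{\{Y=0\}}\,dt,\qquad W=W'_\Theta+\int1_{\{Y<0\}}\,dW'',\qquad Y^n=Y+X^n_\Theta .
\]
We use the usual filtration generated by that of Step 1 and by $W'_\Theta$ and all $(X^n_\Theta,L^n_\Theta)$. By independence, $W''$ remains a Brownian motion. Conditionally on the space of Step 1, $\Theta$ is deterministic, so $W'_\Theta$ is a continuous martingale with bracket $\Theta I$. The brackets of the two summands of $W$ are carried by disjoint sets. Hence $W$ is a Brownian motion, and \eqref{sticky} holds with $W$ in place of $W''$.

We have $Y\le Y^n\le Y+1/n$. On $\{Y=0\}$, the process $Y^n$ equals $X^n_\Theta$ and has control $\zeta(Y^n)$. Its drift there is at most $b(Y^n)-\lambda'\le-g(Y^n,\zeta(Y^n))$. On $\{Y<0\}$, it has drift $-\beta$ and a control of norm at most $1$. So $Y^n$ satisfies \eqref{ineq}. On the other hand, $Y$ spends positive time at $0$ with zero control and drift $-\lambda'$, where $\lambda'<g(0,0)$. Lemma \ref{force} completes the proof.
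\end{proof}

Finally, the standing assumption on the dependence on $z$ is necessary already for generators that do not depend on $y$.

\begin{prop}
A positive, locally bounded Borel generator $g=g(z)$ has property \textsc{(Min)} if and only if it is lower semicontinuous.
\end{prop}

\begin{proof}
Sufficiency is contained in Theorem \ref{main}. Conversely, let $z_k\to z$ with $g(z_k)\le\lambda<g(z)$, and assume \eqref{beta}. Let $Y_t=-1/2-\lambda t+zW_t$ until the exit time $\sigma$ from $(-1,0)$, and let $Y$ decrease at rate $\beta$ afterwards.

We build $X^n$ in stages, starting from $1/(2n)$. In stage $j\ge1$ let $dX^n=(z_k-z)\,dW$, until $X^n$ has moved by $2^{-j}/(2n)$. Here $k=k(n,j)$ is so large that the stage would last longer than $T$ with probability at least $1/2$. Almost surely only finitely many stages occur before $T$, and $0\le X^n\le1/n$. Before $\sigma$, the process $Y^n=Y+X^n_{\cdot\wedge\sigma}$ has drift $-\lambda$ and its control takes values among the $z_k$. It therefore satisfies \eqref{ineq}, and Lemma \ref{force} applies.
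\end{proof}

\end{document}
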